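\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rs}{R^*}
\newcommand{\AR}{\mathcal{A}_R}
\newcommand{\AMI}{\mathcal{AMI}}
\newcommand{\MMI}{\mathcal{MMI}}
\newcommand{\ulim}[1]{\mathop{#1\text{-}\mathrm{lim}}}
\newcommand{\pl}{\ulim{p}}
\newcommand{\ql}{\ulim{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The ergodic theorem for affine semigroups]{A short proof of the Bergelson--Moreira ergodic theorem for affine semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
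Bergelson and Moreira proved an ultrafilter ergodic theorem for the affine semigroup of a large ideal domain, and used it to find patterns $\{x+y,xy\}$.
We give a short, self-contained proof, which uses only the Cauchy--Schwarz inequality and the classical description of compact vectors by minimal idempotents.
With a little more work, the same inequality gives the theorem for every infinite integral domain and along every multiplicative minimal idempotent.
The applications then follow without additive ultrafilters, and the sets of large returns turn out to be multiplicatively syndetic.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in Ramsey theory ask for a sum $x+y$ and a product $xy$ of the same color.
A set $E$ contains such a pair when $(E-y)\cap(E/y)$ is non-empty for some $y$, so these are questions about recurrence under affine maps.
Bergelson and Moreira treated countable fields from this point of view in \cite{BM17}, using averages which are invariant under both addition and multiplication.
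Rings such as $\Z$ admit no such averages, and in \cite{BM18} they replaced them with limits along ultrafilters.
Our purpose is to simplify the proof of the main theorem of \cite{BM18}, which we now recall.

Let $R$ be an infinite integral domain and let $\Rs=R\setminus\{0\}$.
One calls $R$ a \emph{large ideal domain} (LID) if it is countable and $kR$ has finite index in $(R,+)$ for every $k\in\Rs$.
The \emph{affine semigroup} $\AR$ is generated by the maps $A_v:x\mapsto x+v$ and $M_u:x\mapsto ux$, where $v\in R$ and $u\in\Rs$.
An \emph{isometric anti-representation} of $\AR$ on a Hilbert space\footnote{Our Hilbert spaces are complex. The real case follows by complexification.} $\HH$ is a family of linear isometries with $U_gU_h=U_{hg}$.
We write $A_v$ and $M_u$ also for the corresponding operators.
Thus the $A_v$ form a unitary group, the $M_u$ form a commutative semigroup of isometries, and
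\begin{equation}\label{eq_distr}
A_vM_u=M_uA_{uv}.
\end{equation}

A vector is \emph{compact} for a semigroup of isometries if its orbit is precompact in norm.
Let $\HH_A$ and $\HH_M$ be the closed subspaces of compact vectors for $(A_v)$ and for $(M_u)$, and let $V_A$ and $V_M$ be the orthogonal projections onto them.
Let $\AMI\subset\beta R$ and $\MMI\subset\beta\Rs\subset\beta R$ be the sets of additive and of multiplicative minimal idempotent ultrafilters (see Section \ref{sec_prelim}).

\begin{theorem}[{\cite[Theorem 5.1]{BM18}}]\label{thm_main}
Let $R$ be a LID and let $(U_g)_{g\in\AR}$ be an isometric anti-representation of $\AR$ on $\HH$.
For all $\phi,\psi\in\HH$ and all $p\in\overline{\AMI}\cap\MMI$,
\begin{equation}\label{eq_main}
\pl_u\langle A_u\phi,M_u\psi\rangle=\langle V_A\phi,V_M\psi\rangle.
\end{equation}
\end{theorem}

The original proof depends on a chain of auxiliary results.\footnote{Statements of \cite{BM17,BM18} are numbered as in the arXiv versions.}
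It finds large sets of finite sums inside multiplicatively central sets, shows that $\overline{\AMI}$ is stable under multiplication and division by ring elements, invokes a van der Corput lemma for ultrafilters, and establishes limit theorems for $M_uM_u^*$ and for $A_{ku/b}$ \cite[Lemmas 3.6, 3.8, 5.11, 5.13 and Proposition 5.7]{BM18}.

Our proof needs none of these results.
From \cite{BM17,BM18} we keep the splitting of $\phi$ and the idea of comparing different multiples $bu$ of the variable $u$.
The rest is replaced by two observations.
First, all the correlations at the times $bu$ can be written as inner products with the single vector $M_u\psi$.
The Cauchy--Schwarz inequality then removes $M_u$, so its failure to be invertible does no harm and we never divide in $R$.
Second, to compute the limit of $A_{ku}$ one can dilate the representation and leave the ultrafilter alone.

The first observation also leads to a stronger theorem, with no additive hypothesis on either the ring or the ultrafilter.

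\begin{theorem}\label{thm_general}
Formula \eqref{eq_main} holds for every infinite integral domain $R$, every isometric anti-representation of $\AR$ and every $p\in\MMI$.
\end{theorem}

This shortens the way to the applications, since one no longer has to construct ultrafilters in $\overline{\AMI}\cap\MMI$, as is done in \cite[Proposition 4.7]{BM18}.
Call $D\subset\Rs$ \emph{multiplicatively syndetic} if finitely many of the sets $D/b=\{u\in\Rs:bu\in D\}$, $b\in\Rs$, cover $\Rs$.

\begin{theorem}\label{thm_returns}
Let $R$ be an infinite integral domain, let $(T_g)_{g\in\AR}$ be a measure preserving action on a probability space $(\Omega,\mu)$, let $B\subset\Omega$ be measurable and let $\eps>0$.
Then the set
$$\big\{u\in\Rs:\mu(T_{A_u}^{-1}B\cap T_{M_u}^{-1}B)>\mu(B)^2-\eps\big\}$$
belongs to every $p\in\MMI$.
Any finite intersection of such sets, which may come from different actions, is multiplicatively syndetic.
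\end{theorem}

This contains \cite[Theorems 1.7 and 5.14]{BM18}.
There $R$ is a LID, the sets are shown to belong to every $p\in\overline{\AMI}\cap\MMI$, and their intersections are shown to be affinely syndetic.\footnote{This means that finitely many preimages of the set under elements of $\AR$ cover $R$. A multiplicatively syndetic set has this property, since one extra translation takes care of $0$.}

Much has been learned about sums and products since \cite{BM18}.
Moreira \cite{Moreira} proved that $\{x,x+y,xy\}$ is partition regular in $\N$, density versions were found by Richter \cite{Richter} and by Richter and Tsinas \cite{RT}, and a proof of Hindman's finite sums and products conjecture was announced in \cite{OpenAI}.
Closer to our subject, Kousek \cite{Kousek} extended the ergodic theorem of \cite{BM17} to polynomial shifts, working with fields and doubly invariant averages.
We know of no earlier proof of Theorem \ref{thm_main} other than that of Bergelson and Moreira, and of no earlier appearance of Theorem \ref{thm_general}.

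Section \ref{sec_prelim} proves the classical lemma on compact vectors, and Section \ref{sec_main} completes the proof of Theorem \ref{thm_main}.
A reader who wants only that theorem may stop there.
Theorem \ref{thm_general} is proved in Section \ref{sec_general}, and the applications are derived in Section \ref{sec_returns}.

\section{Preliminaries: minimal idempotents and compact vectors}\label{sec_prelim}

We use the following basic facts about ultrafilters, for which see \cite{HS}.
Let $S$ be a discrete commutative semigroup and let $\beta S$ be the compact space of ultrafilters on $S$.
If $f$ maps $S$ into a compact Hausdorff space, then $q\mapsto\ql_sf(s)$ is continuous on $\beta S$.
The rule
$$\ulim{(qr)}_sf(s)=\ql_s\ulim{r}_tf(st)$$
makes $\beta S$ a semigroup in which the maps $q\mapsto qr$ (for $r\in\beta S$) and $q\mapsto sq$ (for $s\in S$) are continuous.
A \emph{minimal set} is a minimal non-empty closed $S$-invariant subset $L\subset\beta S$; it satisfies $(\beta S)q=L$ for all $q\in L$.
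A \emph{minimal idempotent} is an element $p=pp$ of a minimal set.
By the lemmas of Zorn and Ellis, every non-empty closed invariant subset of $\beta S$ contains one.

The choices $S=(R,+)$ and $S=(\Rs,\cdot)$ give $\AMI$ and $\MMI$.
These ultrafilters are non-principal,\footnote{Here a principal ultrafilter has an infinite orbit, so every minimal set has a non-principal element. Its non-principal elements form a closed invariant subset, and hence exhaust it.} so their members are infinite sets.

Limits of operators are always taken in the weak operator topology.
Recall that a weak limit of vectors is a norm limit if the vectors lie in a precompact set, or if they all have the same norm as the limit.

Part (1) of the next lemma is \cite[Corollary 4.6]{Bergelson03}, and part (2) belongs to the theory of Jacobs, de Leeuw and Glicksberg \cite{dLG}.
For completeness we include the standard semigroup argument.
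Only part (1) is needed for Theorem \ref{thm_main}.

\begin{lemma}\label{lemma_compact}
Let $(U_s)_{s\in S}$ be a representation of a commutative semigroup by isometries of $\HH$, and let $V$ be the orthogonal projection onto the compact vectors.
\begin{enumerate}
\item $\pl_sU_s=V$ for every minimal idempotent $p\in\beta S$.
\item The range of $V$ is the closed span of the joint eigenvectors of the $U_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\beta S$ put $U_q=\ql_sU_s$.
Since multiplication of operators is separately continuous, these contractions commute and satisfy $U_{qr}=U_qU_r$.
In particular $U_p$ is an idempotent contraction, that is, the orthogonal projection onto some subspace $\HH_0$.
If $\xi$ is compact, then $U_s\xi\to U_p\xi$ in norm along $p$.
Hence $\|U_p\xi\|=\|\xi\|$, and $\xi\in\HH_0$.

Conversely, each $U_q$ preserves $\HH_0$.
By minimality there is $r\in\beta S$ with $rqp=p$, so $U_rU_q$ is the identity on $\HH_0$.
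The restrictions of the $U_q$ to $\HH_0$ therefore form an abelian group of contractions, which must be unitary.
As a continuous image of $\beta S$, this group is compact in the weak operator topology, which on unitary operators agrees with the strong one.
So every vector of $\HH_0$ is compact, and (1) follows.
The Peter--Weyl theorem for this compact abelian group gives (2).
\end{proof}

\section{Proof of the ergodic theorem}\label{sec_main}

In this section and the next we fix an isometric anti-representation of $\AR$ and vectors $\phi,\psi$ of norm at most $1$.
For $u,b\in\Rs$ we write
$$f(u)=|\langle A_u\phi,M_u\psi\rangle|\qquad\text{and}\qquad\phi_b=M_b^*\phi,$$
where $M_b^*$ is the adjoint of $M_b$. Note that $\|\phi_b\|\leq1$.
By \eqref{eq_distr}, the additive orbit of $M_b\xi$ lies in the image under $M_b$ of the additive orbit of $\xi$, so
\begin{equation}\label{eq_invariant}
M_b\HH_A\subset\HH_A.
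\end{equation}

\subsection{Removing $M_u$}

For any vectors $x_1,\dots,x_n$ and any $y$ with $\|y\|\leq1$,
\begin{equation}\label{eq_cs}
\Big(\sum_i|\langle x_i,y\rangle|\Big)^2\leq\sum_{i,j}|\langle x_i,x_j\rangle|.
\end{equation}
Indeed, for suitable scalars $\theta_i$ of modulus $1$ the left side equals $\langle\sum_i\theta_ix_i,y\rangle^2$, which is at most $\|\sum_i\theta_ix_i\|^2$.

The following lemma is the multiplicative differencing step of \cite[Lemma 3.2]{BM17}, arranged as in the Daboussi--K\'atai orthogonality criterion \cite{Katai}.
It holds in any integral domain.

\begin{lemma}\label{lemma_key}
If $F\subset\Rs$ has $n$ elements, then for every $u\in\Rs$
\begin{equation}\label{eq_key}
\Big(\frac1n\sum_{b\in F}f(bu)\Big)^2\leq\frac1n+\frac1{n^2}\sum_{\substack{b,c\in F\\b\neq c}}\big|\langle A_{(b^2-c^2)u}\phi_b,\phi_c\rangle\big|.
\end{equation}
\end{lemma}

\begin{proof}
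By \eqref{eq_distr} we have $A_{-bu}M_{bu}=M_bA_{-b^2u}M_u$, and so
$$\langle A_{bu}\phi,M_{bu}\psi\rangle=\langle A_{b^2u}\phi_b,M_u\psi\rangle.$$
Apply \eqref{eq_cs} with $x_b=A_{b^2u}\phi_b$ and $y=M_u\psi$, and bound each diagonal term by $1$.
\end{proof}

We will take sets $F$ whose elements have distinct squares.
Every infinite subset of $\Rs$ contains arbitrarily large sets of this kind, because $b^2=c^2$ forces $b=\pm c$.

\subsection{Proof of Theorem \ref{thm_main}}

Let $k\in\Rs$.
Since $kR$ has finite index, the orbit $\{A_u\xi:u\in R\}$ is a finite union of isometric copies of $\{A_{ku}\xi:u\in R\}$.
The compact vectors of the representation $u\mapsto A_{ku}$ of $(R,+)$ are therefore exactly those of $\HH_A$.
Lemma \ref{lemma_compact} gives $\ql_uA_{ku}=V_A$ for all $q\in\AMI$, and by continuity in $q$,
\begin{equation}\label{eq_additive}
\pl_uA_{ku}=V_A\qquad\text{for all }k\in\Rs.
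\end{equation}
By linearity it suffices to treat the cases $V_A\phi=\phi$ and $V_A\phi=0$.

Suppose that $V_A\phi=\phi$.
By \eqref{eq_additive}, $A_u\phi\to\phi$ along $p$ weakly, and hence in norm.
Lemma \ref{lemma_compact}, applied now to $(M_u)$, yields
$$\pl_u\langle A_u\phi,M_u\psi\rangle=\pl_u\langle\phi,M_u\psi\rangle=\langle\phi,V_M\psi\rangle.$$

Suppose that $V_A\phi=0$, and assume for a contradiction that $\alpha=\pl_uf(u)$ is positive.
Since $p=pp$, we have $\alpha=\pl_b\pl_uf(bu)$, so infinitely many $b$ satisfy $\pl_uf(bu)>\alpha/2$.
Let $F$ consist of $n$ of them with distinct squares.
By \eqref{eq_invariant} each $\phi_b$ is orthogonal to $\HH_A$, so by \eqref{eq_additive} all the inner products on the right of \eqref{eq_key} tend to $0$ along $p$.
Hence $\alpha^2/4\leq1/n$, which is false for large $n$.\qed

\section{General domains and multiplicative idempotents}\label{sec_general}

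Now let $R$ be any infinite integral domain and let $p\in\MMI$.
We can no longer appeal to \eqref{eq_additive}, and we split $\phi$ according to $V_M$ instead of $V_A$.

\subsection{The case $V_M\phi=0$}

The idea is that a multiplicatively invariant average does not see the factors $b^2-c^2$ in \eqref{eq_key}.
Once they are gone, \eqref{eq_cs} can be applied a second time.

\begin{lemma}\label{lemma_wm}
If $V_M\phi=0$, then $\pl_u\langle A_u\phi,M_u\psi\rangle=0$.
\end{lemma}

\begin{proof}
Let $L\subset\beta\Rs$ be the minimal set containing $p$.
By the Markov--Kakutani theorem, the commuting continuous maps $q\mapsto bq$ preserve a Radon probability measure $\nu$ on $L$.
Its support is closed and invariant, and so equals $L$.
For a bounded function $h$ on $\Rs$ put
$$\E_uh(u)=\int_L\ql_uh(u)\,d\nu(q).$$
Then $\E_uh(bu)=\E_uh(u)$ for all $b\in\Rs$.
The function $q\mapsto\ql_uf(u)$ is continuous and non-negative, and $p$ lies in the support of $\nu$, so it is enough to show that $\E_uf(u)=0$.

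Fix $n\in\N$. For each $c\in\Rs$, Lemma \ref{lemma_compact} gives
$$\pl_b\langle\phi_b,\phi_c\rangle=\pl_b\langle\phi,M_b\phi_c\rangle=\langle\phi,V_M\phi_c\rangle=0.$$
We can thus choose, one at a time, $n$ elements with distinct squares, forming a set $F$ such that $|\langle\phi_b,\phi_c\rangle|\leq1/n$ for distinct $b,c\in F$.
By \eqref{eq_cs},
$$\sum_{c\in F}|\langle y,\phi_c\rangle|\leq\sqrt{2n}\qquad\text{whenever }\|y\|\leq1.$$
Now average \eqref{eq_key}.
Using the invariance of $\E$ on both sides, and then the last bound with $y=A_u\phi_b$, we get
\begin{align*}
\big(\E_uf(u)\big)^2&=\Big(\E_u\frac1n\sum_{b\in F}f(bu)\Big)^2\leq\E_u\Big(\frac1n\sum_{b\in F}f(bu)\Big)^2\\
&\leq\frac1n+\frac1{n^2}\sum_{b\in F}\E_u\sum_{c\in F\setminus\{b\}}|\langle A_u\phi_b,\phi_c\rangle|\leq\frac1n+\sqrt{\frac2n}.
\end{align*}
Let $n\to\infty$.
\end{proof}

\subsection{The case $V_M\phi=\phi$}

Here the point is that any two translates $A_v\phi$ and $A_w\phi$, $v\neq w$, of a multiplicative eigenvector have the same inner product.
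For multiplicatively invariant vectors and $R=\Q$, this phenomenon appears in the work of Bj\"orklund and Fish on rigid pairs \cite{BF}.

\begin{lemma}\label{lemma_eigen}
If $V_M\phi=\phi$, then $\pl_u\langle A_u\phi,M_u\psi\rangle=\langle V_A\phi,\psi\rangle$.
\end{lemma}

\begin{proof}
We claim that $A_v\phi\to V_A\phi$ weakly along the cofinite filter on $R$.
The vectors with this property form a closed subspace, so by Lemma \ref{lemma_compact}(2) it suffices to prove the claim for a joint eigenvector $\phi$ of the $M_u$.
Its eigenvalues have modulus $1$.
Hence, whenever $k=v-w\neq0$,
$$\langle A_v\phi,A_w\phi\rangle=\langle M_kA_k\phi,M_k\phi\rangle=\langle A_1M_k\phi,M_k\phi\rangle=\langle A_1\phi,\phi\rangle.$$
So $\langle A_v\phi,y\rangle$ converges when $y$ is one of the vectors $A_w\phi$, and it vanishes when $y$ is orthogonal to all of them.
It follows that the bounded family $(A_v\phi)$ has a weak limit $\xi$.
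As the cofinite filter is translation invariant, $\xi$ is fixed by every $A_w$.

Put $\eta=V_A(\phi-\xi)=V_A\phi-\xi$.
The unitary group $(A_v)$ preserves $\HH_A$ and so commutes with $V_A$.
Thus $A_v\eta=V_A(A_v\phi-\xi)\to0$ weakly, and also in norm because $\eta\in\HH_A$.
Since $\|A_v\eta\|=\|\eta\|$, we obtain $\eta=0$, which proves the claim.

Return to an arbitrary $\phi\in\HH_M$.
By Lemma \ref{lemma_compact}(1), $M_u\phi\to\phi$ along $p$ weakly, and hence in norm.
Therefore
$$\pl_u\langle A_u\phi,M_u\psi\rangle=\pl_u\langle A_uM_u\phi,M_u\psi\rangle=\pl_u\langle A_{u^2}\phi,\psi\rangle=\langle V_A\phi,\psi\rangle.$$
The second equality comes from \eqref{eq_distr}.
The third follows from the claim, because $p$ is non-principal and $u\mapsto u^2$ is at most two-to-one.
\end{proof}

\subsection{Proof of Theorem \ref{thm_general}}

By \eqref{eq_invariant}, the weak limit $V_M=\pl_uM_u$ preserves the closed subspace $\HH_A$.
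Being self-adjoint, it commutes with $V_A$ (compare \cite[Lemma 5.3]{BM18}).
Apply Lemma \ref{lemma_wm} to $\phi-V_M\phi$ and Lemma \ref{lemma_eigen} to $V_M\phi$.
They show that the limit in \eqref{eq_main} equals $\langle V_AV_M\phi,\psi\rangle=\langle V_A\phi,V_M\psi\rangle$.\qed

\section{Sets of return times and $\{x+y,xy\}$ patterns}\label{sec_returns}

\begin{proof}[Proof of Theorem \ref{thm_returns}]
We first argue as in \cite[Theorem 5.14]{BM18}.
The operators $U_g\phi=\phi\circ T_g$ form an isometric anti-representation of $\AR$ on $L^2(\mu)$.
Since $V_A$ and $V_M$ commute, $V=V_AV_M$ is an orthogonal projection, and it fixes the constants.
By Theorem \ref{thm_general}, for every $p\in\MMI$,
$$\pl_u\mu(T_{A_u}^{-1}B\cap T_{M_u}^{-1}B)=\langle V1_B,1_B\rangle=\|V1_B\|^2\geq|\langle V1_B,1\rangle|^2=\mu(B)^2.$$
This proves the first assertion.

A finite intersection $D$ of such sets again belongs to every $p\in\MMI$.
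The set
$$\{q\in\beta\Rs:D/b\notin q\text{ for all }b\in\Rs\}$$
is closed and invariant and contains no minimal idempotent, so it is empty.
By compactness, finitely many of the open sets $\{q:D/b\in q\}$ cover $\beta\Rs$.
The corresponding sets $D/b$ cover $\Rs$.
\end{proof}

Finally we recover the combinatorial results \cite[Theorems 1.9 and 5.15]{BM18}.
Let $K$ be a countably infinite field and let $(F_N)$ be a \emph{double F\o lner sequence} in $K$, that is, a sequence of non-empty finite sets with $|F_N\cap g(F_N)|/|F_N|\to1$ for all $g\in\mathcal{A}_K$.
Such sequences exist by \cite[Proposition 2.4]{BM17}.
For $E\subset K$ write $\bar d(E)=\limsup_N|E\cap F_N|/|F_N|$.

\begin{corollary}\label{cor_patterns}
Let $R$ be an infinite subring of $K$, let $E\subset K$ and let $\eps>0$.
Then the set
$$\big\{y\in\Rs:\bar d\big(\{x\in K:x+y\in E,\ xy\in E\}\big)>\bar d(E)^2-\eps\big\}$$
belongs to every $p\in\MMI$ and is multiplicatively syndetic.
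\end{corollary}

\begin{proof}
We use the usual correspondence argument (cf.\ \cite[Theorem 2.8]{BM17}).
Take a subsequence of $(F_N)$ along which the density of $E$ tends to $\bar d(E)$.
Let $\mu$ be a weak$^*$ cluster point of the uniform probability measures on these sets, regarded as measures on $\beta K$.
It is invariant under the continuous extensions of the affine maps.
For $C\subset K$, the clopen set $\overline C\subset\beta K$ satisfies $\mu(\overline C)\leq\bar d(C)$, with equality for $C=E$.
Apply Theorem \ref{thm_returns} with $B=\overline E$.
\end{proof}

In any finite partition of $K$, some cell $E$ has $\bar d(E)>0$.
By Corollary \ref{cor_patterns}, there is a multiplicatively syndetic set of $y\in\Rs$ for each of which $\{x+y,xy\}\subset E$ holds on a set of $x\in K$ of positive upper density.
This applies in particular to the ring of integers of a number field, and to the polynomial ring inside a field of rational functions over a finite field.
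For $R=\Z$ and $K=\Q$ one can also require $y\in\N$.
Indeed, if $p\in\MMI$, then $\pl_u\operatorname{sgn}(u)\in\{\pm1\}$ equals its own square, so $\N\in p$.

\end{document}
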